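\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fr}{\mathfrak r}

\title{An elementary proof of Chevalley's theorem for affine Nash groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Sun proved that a connected affine Nash group is, in a unique way, an extension of an abelian Nash manifold by a connected almost linear Nash group. They deduced this from the Hrushovski--Pillay algebraization theorem and the Barsotti--Chevalley structure theorem. We give a direct proof that uses neither. It needs only textbook facts on Lie groups, matrix groups and semialgebraic sets, together with Puiseux series and polynomial approximation.
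\end{abstract}

\maketitle

\section{Introduction}

A Nash group is \emph{affine} if it is Nash diffeomorphic to a Nash submanifold of a Euclidean space. It is \emph{almost linear} if it has a Nash homomorphism with finite kernel to some $\GL_n(\R)$. An \emph{abelian Nash manifold} is a connected affine Nash group with no nontrivial connected almost linear Nash subgroup.

\begin{theorem}[Fang--Sun {\cite[Theorem 1.2]{FS}}]
Let $G$ be a connected affine Nash group. There is a unique connected normal almost linear Nash subgroup $H$ of $G$ such that $G/H$ is an abelian Nash manifold.
\end{theorem}

Here $G/H$ carries the Nash structure for which $G\to G/H$ is a Nash submersion. We prove below both that this structure exists and that it is affine.

\subsection*{What was known}
The only earlier proof we know is that of \cite{FS}. It rests on three results.
\begin{enumerate}
\item The theorem of Hrushovski and Pillay \cite{HP1,HP2} that an affine Nash group has a Nash homomorphism with finite kernel to a real algebraic group. Its proof uses the group configuration theorem of model theory.
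\item The Barsotti--Chevalley theorem that a connected algebraic group is an extension of an abelian variety by a linear group \cite{Ro,Co}. The recent short proof by Koll\'ar \cite{Ko} uses Jacobians of curves, Bertini's irreducibility theorem, and Weil's theorems on rational maps to algebraic groups.
\item The existence and quasi-projectivity of quotients of arbitrary algebraic groups, which make $G/H$ affine.
\end{enumerate}
To our knowledge, the simplest route so far is \cite{FS} with Koll\'ar's proof of (2). Later work on the structure of affine Nash groups, such as \cite{Ca}, also relies on algebraization.

\subsection*{What is new}
We prove the full theorem without (1), (2) or (3), and without any result of \cite{FS}. No group configurations, schemes, divisors or abelian varieties occur. The whole proof is comparable in length to the deduction of the theorem from (1)--(3) in \cite{FS}. Lemma~\ref{semi} also gives a direct proof of the semidirect product theorem \cite[Theorem 1.3]{FS}, which motivated that paper and was proved there through algebraization.

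The idea is to work with Nash homomorphisms from $\R$, $\R_{>0}$ and the circle $S^1\subset\C$. These lift through almost linear kernels. So if $H$ is a maximal connected almost linear subgroup and is normal, then $G/H$ receives no nontrivial such homomorphism. This forces $G/H$ to be a compact torus, and polynomial approximation then makes it affine. An induction on dimension provides a normal $H$.

\subsection*{Sources of ideas}
Enlarging a linear subgroup until the quotient is complete is Rosenlicht's strategy \cite{Ro}. Lemma~\ref{closure} is a variant of the Nash closure argument in \cite[\S2]{HP2}. The use of matrix coefficients in Lemma~\ref{semi} is in the spirit of Hochschild and Mostow \cite{HM}. Lemma~\ref{atoms} is an explicit form of a construction of Peterzil and Steinhorn \cite{PS}. The use of traces and norms in Lemma~\ref{cocycle} is familiar from Liouville's theory of elementary integrals. The approximation in Proposition~\ref{max} goes back to Seifert and Nash \cite{Na}.

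\section{Standard facts}

We use basic Lie theory, including Levi's theorem, and the following three groups of facts.

\smallskip
\textbf{(A)} \emph{Semialgebraic sets} (\cite[Chapters 2 and 8]{BCR}, \cite[Chapter 6]{vdD}). Sets defined from semialgebraic data by first-order formulas are semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic choice function, and a semialgebraic equivalence relation has a semialgebraic set of representatives. A semialgebraic set is a finite disjoint union of \emph{cells}, that is, Nash submanifolds Nash diffeomorphic to open cubes. It has the same dimension as its Zariski closure. A map is Nash if and only if it is smooth and semialgebraic. A function germ is Nash if and only if it is analytic and algebraic.

\smallskip
\textbf{(B)} \emph{Subgroups} \cite[\S3]{Sun}. A Nash (that is, semialgebraic) subgroup of a Nash group $G$ is a closed Nash submanifold with finitely many components. In particular it is finite if it is discrete. We note two consequences. A Nash group with semisimple Lie algebra is almost linear, by means of $\Ad$. Also, each one-parameter subgroup $\exp(\R Y)$ lies in a connected commutative Nash subgroup $C_Y$, namely the identity component of the centre of $\{g\in G:\Ad(g)Y=Y\}$.

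\smallskip
\textbf{(C)} \emph{Images} \cite[Proposition 1.2]{Sun}. The image of an almost linear Nash group under a Nash homomorphism is almost linear. This follows, on taking Zariski closures in $\GL_n$, from the textbook fact that a closed normal subgroup of a linear algebraic group is the kernel of a representation \cite[Theorem 5.6]{Bo}.

\smallskip
The next lemma is also standard (compare \cite{Pi}). It says nothing about affineness of the quotient.

\begin{lemma}\label{quot}
Let $N$ be a normal Nash subgroup of an affine Nash group $G$. The Lie group $G/N$ has a unique Nash structure making $\pi:G\to G/N$ a Nash submersion, and it is then a Nash group.
\end{lemma}

\begin{proof}
Cut a semialgebraic set of coset representatives into cells on which $\pi$ has constant rank. On each cell $\pi$ is injective, hence an immersion. So the cells of dimension $\dim G/N$ are charts of $G/N$. The cosets they miss form a semialgebraic set $B\subset G$ of dimension less than $n=\dim G$.

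The set of $(x,g_0,\dots,g_n)$ with $x\in\bigcap_i g_iB$ has dimension at most $n+(n+1)(n-1)<\dim G^{n+1}$. Hence $\bigcap_i g_iB=\emptyset$ for some $g_0,\dots,g_n$, and the corresponding translates of our charts cover $G/N$. In this finite atlas the transition maps, the group operations and $\pi$ are smooth with semialgebraic graphs. Uniqueness holds because the identity map between two such structures is smooth, and its graph is the image of $G$ under $(\pi,\pi)$.
\end{proof}

\section{Subgroups and semidirect products}

\begin{lemma}\label{closure}
Let $G\subset\R^r$ be an affine Nash group.
\begin{enumerate}
\item[(a)] Let $S$ be a connected Lie subgroup of dimension $d$, not assumed closed. Suppose that a nonempty open subset of $S$, in its Lie group topology, lies in a semialgebraic set of dimension at most $d$. Then $S$ is a Nash subgroup.
\item[(b)] If $G$ is connected, then $[G,G]$ is a Nash subgroup.
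\end{enumerate}
\end{lemma}

\begin{proof}
(a) By analytic continuation, the Zariski closure $W$ of the given semialgebraic set contains $S$. Cut $W\cap G$ into cells; they have dimension at most $d$.

Suppose a cell $D$ contains a nonempty open subset of $S$. By dimension, this subset is open in $D$. The left-invariant $1$-forms annihilating the Lie algebra of $S$ vanish on it, and hence on all of $D$ by analyticity. So the connected manifold $D$ lies in one coset of $S$, and $D\subset S$.

Every other cell meets $S$ in a locally closed set without interior, which is nowhere dense in $S$. Thus the union $A$ of the cells contained in $S$ contains a dense open subset of $S$. Then $A\cap gA\ne\emptyset$ for every $g\in S$, so $S=AA^{-1}$ is semialgebraic.

(b) The connected Lie subgroup $S=[G,G]$ is the union over $j$ of the semialgebraic sets of products of $j$ commutators. These have dimension at most $\dim S$. By Baire's theorem the closure of one of them contains a nonempty open subset of $S$. Apply (a).
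\end{proof}

\begin{lemma}\label{semi}
Let $L$ and $M$ be almost linear Nash groups, with a Nash action $(m,x)\mapsto\sigma_m(x)$ of $M$ on $L$ by automorphisms. Then $L\rtimes M$ is almost linear.
\end{lemma}

\begin{proof}
We may assume that $L$ and $M$ are connected, since we can induce a representation from the identity component. Let $\rho$ be a Nash representation of $L$ with finite kernel, and put $\rho_m=\rho\circ\sigma_m$. Fix $X$ in the Lie algebra of $L$. Let $\Lambda$ be the $\Q$-span of the eigenvalues of $d\rho(X)$. We claim that every eigenvalue $\mu$ of $d\rho_m(X)$ lies in $\Lambda$.

The transcendence degree of the coordinate functions of an analytic curve is the dimension of its Zariski closure. By (A), this is the least dimension of a semialgebraic set containing the curve. The semialgebraic set $\{(\rho(x),\rho_m(x)):x\in L\}$ has finite fibres over its first coordinate. Hence the entries of $\rho_m(\exp tX)$ are algebraic over the field generated by those of $\rho(\exp tX)$. So $e^{\mu t}$ is algebraic over $\C(t,e^{\lambda t}:\lambda\in\Lambda)$. But if $\mu\notin\Lambda$, the functions $t^je^{(\lambda+k\mu)t}$, for $\lambda\in\Lambda$ and integers $j,k\geq0$, are linearly independent. This proves the claim.

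Since $\Lambda$ is countable and $M$ is connected, the characteristic polynomial of $d\rho_m(X)$ does not depend on $m$. So the entries of $\rho_m(\exp tX)$ lie in a finite-dimensional space of functions independent of $m$. The same then holds for $\rho_m(\exp t_1X_1\cdots\exp t_dX_d)$, where $X_1,\dots,X_d$ is a basis of the Lie algebra. By analytic continuation, the entries of all the $\rho_m$ span a finite-dimensional space $V$ of Nash functions on $L$.

The action $(l,m)\cdot x=l\sigma_m(x)$ of $L\rtimes M$ on $L$ preserves $V$. The resulting representation is Nash, because evaluations at finitely many points give coordinates on $V$. Its kernel meets $L$ inside $\ker\rho$. Its direct sum with a Nash representation of $M$ with finite kernel therefore has finite kernel.
\end{proof}

\section{One-parameter subgroups}

An \emph{atom} of a Nash group $Q$ is a nontrivial Nash homomorphism $P\to Q$, where $P$ is $\R$, $\R_{>0}$ or $S^1$.

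\begin{lemma}\label{atoms}
A Nash group $Q$ without atoms is compact and has no nontrivial connected almost linear Nash subgroup.
\end{lemma}

\begin{proof}
Suppose $Q$ is not compact. Take a finite Nash atlas $\phi_i:U_i\to Q$, and let $K_t$ be the union of the compact sets
\[
\phi_i\bigl(\{x\in U_i:|x|\le t,\ \operatorname{dist}(x,\partial U_i)\ge1/t\}\bigr).
\]
Choose $\gamma(t)\in Q\setminus K_t$ semialgebraically. As $t\to\infty$, the curve $\gamma$ is eventually smooth and leaves every compact set. Its logarithmic derivative $\xi=\gamma^{-1}\gamma'$ is semialgebraic and not eventually zero. So $\xi(t)=t^q(X+o(1))$ with $q\in\Q$ and $X\ne0$.

Left-invariant Riemannian metrics are complete, so $\gamma$ has infinite length, and $q\ge-1$. If $q>-1$, substituting $t^{1/(q+1)}$ for $t$ reduces us to $q=0$. By continuous dependence of solutions of differential equations on their coefficients, for all $s\in\R$,
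\[
\exp(sX)=\lim_{t\to\infty}\gamma(t)^{-1}\gamma(t+s)\quad(q=0),
\qquad
\exp(sX)=\lim_{t\to\infty}\gamma(t)^{-1}\gamma(e^st)\quad(q=-1).
\]
Indeed, the logarithmic derivatives in $s$ are $\xi(t+s)$ and $e^st\,\xi(e^st)$, which tend to $X$ locally uniformly. These limits are semialgebraic functions of $s$ and of $e^s$ respectively. So $Q$ has an atom, a contradiction.

Now let $L\subset Q$ be a nontrivial connected Nash subgroup, with a Nash representation $\rho$ of finite kernel. Since $L$ is compact, there is a nontrivial Lie homomorphism $\alpha:S^1\to L$. The entries of $\rho\circ\alpha$ are trigonometric polynomials, so $\{(y,x)\in S^1\times L:\rho(\alpha(y))=\rho(x)\}$ is a one-dimensional Nash group. Its identity component is the graph of $\alpha$. Thus $\alpha$ is an atom, again a contradiction.
\end{proof}

To lift atoms we need one computation. Parametrize $P=\R$, $\R_{>0}$, $S^1$ by $z(t)=t$, $e^t$, $e^{it}$, and put $\varepsilon=0$, $1$, $i$ respectively. Call a meromorphic germ in $(s,t)$ at the origin \emph{algebraic} if it is algebraic over $\C(z(s),z(t))$. For an analytic germ, this says that its real and imaginary parts are Nash functions of $(z(s),z(t))\in P\times P$. We use the word in this last sense also for germs with values in a Nash manifold.

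\begin{lemma}\label{cocycle}
Let $\fm$ be a commutative Lie algebra of real matrices, and $w:(\R,0)\to(\fm,0)$ an analytic germ. Suppose that
\[
E(s,t)=\exp\bigl(w(s+t)-w(s)-w(t)\bigr)
\]
is algebraic. Then $\exp(sv-2w(s))$ is algebraic for some $v\in\fm$.
\end{lemma}

\begin{proof}
Let $k$ be the field of algebraic germs in $s$ alone, let $\bar k$ be its algebraic closure, and write $z=z(t)$. By Puiseux's theorem, the field of algebraic germs in $(s,t)$ embeds over $k(z)$ in the field of Puiseux series $\sum_q c_qz^q$ in decreasing powers of $z$, with $c_q\in\bar k$. Let $\partial_s$ and $\partial_t$ act on these series termwise. The embedding respects both, because derivations extend uniquely to algebraic extensions.

The germ $w'(t)=w'(0)+(\partial_sE)(0,t)$ is algebraic and is killed by $\partial_s$. So its series has coefficients in $\fm_\C$. Let $a\in\fm_\C$ be its constant term, that is, the coefficient of $z^0$. For a linear form $\ell$ on $\fm_\C$, put
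\[
u=\ell\circ w,\qquad c(s,t)=u(s+t)-u(s)-u(t),\qquad f(s)=\ell(sa-w(s)).
\]
Then $(\partial_s-\partial_t)c=u'(t)-u'(s)$. This series has constant term $f'\in k$, and its other coefficients lie in $\C$.

\smallskip
(i) \emph{If $c$ is algebraic, so is $f$.} Write $c=\sum c_qz^q$ and compare coefficients. If $\varepsilon\ne0$, we get $f'=c_0'$. If $\varepsilon=0$, we get $f'=c_0'-c_1$ and $c_j'-(j+1)c_{j+1}\in\C$ for all integers $j\ge1$. As $c_j=0$ for large $j$, descending induction shows that $c_1\in\C[s]$. In both cases $f'=b'$ for some $b\in\bar k$. Taking the trace from $k(b)$ to $k$ gives $nf'=B'$ with $B\in k$ and $n\ge1$. So $nf-B$ is constant.

\smallskip
(ii) \emph{If $e^c$ is algebraic, so is $e^f$.} Write $e^c=bz^q(1+\text{negative powers of }z)$ with $b\in\bar k^\times$. The constant term of $e^{-c}(\partial_s-\partial_t)e^c$ is $b'/b-\varepsilon q$, so $f'+\varepsilon q=b'/b$. Taking the norm of $b$ gives $n(f'+\varepsilon q)=B'/B$ with $B\in k^\times$ and $n\ge1$. So $e^{nf}$ is a constant multiple of the algebraic germ $Be^{-n\varepsilon qs}$.

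\smallskip
On each simultaneous generalized eigenspace of $\fm_\C$, an element $X$ acts as $\lambda(X)+N(X)$, where $\lambda(X)$ is scalar, $N(X)$ is nilpotent, and both are linear in $X$. The exponential of a nilpotent matrix and the logarithm of a unipotent one are polynomials. So for an $\fm_\C$-valued germ $X$, the germ $\exp X$ is algebraic if and only if all the $e^{\lambda(X)}$ and all entries of the $N(X)$ are.

By the hypothesis on $E$, we may therefore apply (i) to the entries of each $N$, and (ii) to each $\lambda$. We conclude that $\exp(sa-w(s))$ is algebraic. Multiply it by its complex conjugate and take $v=a+\bar a$.
\end{proof}

\begin{lemma}\label{lift}
Let $H$ be a normal almost linear Nash subgroup of an affine Nash group $G$. If $G/H$ has an atom $\alpha:P\to G/H$, then some connected almost linear Nash subgroup of $G$ is not contained in $H$.
\end{lemma}

\begin{proof}
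Let $\pi$ be the quotient map, and write $\alpha(z(t))=\pi(\exp tY)$, so that $d\pi(Y)\ne0$. Let $C=C_Y$ be as in (B), and let $\fm$ be the Lie algebra of $C\cap H$. A local Nash section of $C\to\pi(C)$ lifts $\alpha(z(t))$ to an algebraic germ $\gamma(t)$ in $C$ with $\gamma(0)=1$. We can write $\gamma(t)=\exp(tY+w(t))$ with $w:(\R,0)\to(\fm,0)$ analytic. Since $C$ is commutative,
\[
\exp\bigl(w(s+t)-w(s)-w(t)\bigr)=\gamma(s+t)\gamma(s)^{-1}\gamma(t)^{-1},
\]
which is algebraic. A Nash representation of $H$ with finite kernel is a Nash embedding near $1$, so Lemma~\ref{cocycle} applies. It gives $v\in\fm$ such that
\[
\beta(s):=\exp\bigl(s(2Y+v)\bigr)=\gamma(s)^2\exp\bigl(sv-2w(s)\bigr)
\]
is algebraic near $s=0$.

Thus a small arc of the one-parameter subgroup $S=\{(z(s),\beta(s)):s\in\R\}$ of $P\times G$ is semialgebraic. By Lemma~\ref{closure}(a), $S$ is a Nash subgroup. Its projection to the linear group $P$ has discrete, hence finite, kernel. So $S$ is almost linear, and by (C) so is its image $\beta(\R)$ in $G$. This image is not contained in $H$, since $d\pi(2Y+v)\ne0$.
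\end{proof}

\section{Proof of the theorem}

Call a subgroup \emph{maximal} if it is maximal among the connected almost linear Nash subgroups. By dimension, every connected almost linear Nash subgroup lies in a maximal one.

\begin{proposition}\label{max}
Let $G\subset\R^r$ be a connected affine Nash group, and let $H$ be a maximal subgroup that is also normal. Then $Q=G/H$ is an abelian Nash manifold. As a Lie group it is a compact torus.
\end{proposition}

\begin{proof}
If $S\subset G$ is a connected almost linear Nash subgroup, then so is $HS$, by Lemma~\ref{semi} and (C), since it is the image of $H\rtimes S$. Hence $S\subset H$. By Lemma~\ref{lift}, $Q$ has no atoms. By Lemma~\ref{atoms}, it is compact and has no nontrivial connected almost linear Nash subgroup.

Let $\pi:G\to Q$ be the quotient map. The connected group $[Q,Q]=\pi([G,G])$ is Nash by Lemma~\ref{closure}(b), and semisimple because $Q$ is compact. By (B) it is almost linear, hence trivial. So $Q$ is a torus. It remains to show that $Q$ is affine.

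\smallskip
\emph{A compact Nash submanifold of $G$ covers $Q$.}
Choose $Y$ with $\pi(\exp\R Y)$ dense in $Q$, and put $C=C_Y$. The Nash subgroup $\pi(C)$ is closed, so it equals $Q$. Let $M$ be the identity component of $C\cap H$, with Lie algebra $\fm$. Then $C/M$ is a finite cover of $Q$, hence a compact torus. Write $C=\fc/\Gamma$, where $\fc$ is its Lie algebra. The image of $\Gamma$ in $\fc/\fm$ is the lattice defining $C/M$. Lifting a basis of this lattice to $\Gamma$ gives a Lie group decomposition $C=T\times M$, with $T$ a compact torus.

The torus $T$ need not be semialgebraic, so we perturb it. Let $D\subset\fm$ be a small closed ball about $0$. The map $\tau\exp x\mapsto x$, defined on the compact set $T\exp D$, extends smoothly to $\R^r$. By the Weierstrass theorem we can approximate it on $T\exp D$, with its first derivatives, by a polynomial map $p:\R^r\to\fm$. If the approximation is close enough, then for each $\tau\in T$ the map $x\mapsto x-p(\tau\exp x)$ is a contraction of $D$ into its interior. Its unique fixed point depends smoothly on $\tau$, by the implicit function theorem. Hence
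\[
\Sigma=p^{-1}(0)\cap T\exp D
\]
is the graph of a smooth map $T\to M$. It is open and closed in $p^{-1}(0)\cap C$, so it is semialgebraic. Thus $\Sigma$ is a compact Nash submanifold, and $\pi:\Sigma\to Q$ is a Nash covering, of some finite degree $n$.

\smallskip
\emph{Sums over the fibres embed $Q$.}
For a polynomial $f$ on $\R^r$, the function
\[
\tilde f(y)=\sum_{x\in\Sigma,\ \pi(x)=y}f(x)
\]
on $Q$ is smooth and semialgebraic, hence Nash. Polynomials of degree less than $2n$ can take prescribed values at any $2n$ points. They can also take prescribed differentials at any $n$ points. So the functions $\tilde f$, with $f$ running over the monomials of degree less than $2n$, define an injective Nash immersion of $Q$ in a Euclidean space. Since $Q$ is compact, this is an embedding.
\end{proof}

\begin{proof}[Proof of the theorem]
\emph{Uniqueness.} Suppose $H$ has the stated properties. By (C), every connected almost linear Nash subgroup of $G$ has trivial image in $G/H$. So $H$ is the largest such subgroup, and in particular is unique.

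\smallskip
\emph{Existence.} By Proposition~\ref{max}, it suffices to show that some maximal subgroup is normal. We use induction on $\dim G$, the trivial group being clear. Let $\fr$ be the radical of the Lie algebra $\fg$ of $G$. If $G$ is solvable, put $N=[G,G]$, which is Nash by Lemma~\ref{closure}(b). Otherwise let $N$ be the radical of $G$. It is Nash, being the identity component of the kernel of the action on $\fg/\fr$.

In both cases $N$ is connected, normal and of smaller dimension. By induction, $N$ has a maximal subgroup $L$ that is normal in $N$. By Proposition~\ref{max}, $N/L$ is an abelian Nash manifold and a compact torus. By uniqueness, $L$ is normal in $G$. A normal compact torus in a connected Lie group is central, so
\[
N/L\ \text{ is central in }\ G/L.
\]

Suppose $G$ is solvable. Let $H$ be a maximal subgroup of $G$ containing $L$. For $g\in G$, the map $h\mapsto ghg^{-1}h^{-1}L$ from $H$ to $N/L$ has central values, so it is a Nash homomorphism. By (C) it is trivial. Hence $[G,H]\subset L\subset H$, and $H$ is normal.

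Suppose $G$ is not solvable. Take a Levi decomposition $\fg=\fr\rtimes\fs$, and let $\fc$ be the centralizer of $\fs$ in $\fg$. The normalizer of $\fs$ is $\fs\oplus\fc$, because all derivations of $\fs$ are inner. So the Nash subgroup
\[
\{g\in G:\ \Ad(g)\fs=\fs,\ \ \Ad(g)|_{\fc}=\mathrm{id}\}
\]
has Lie algebra $\fs\oplus(\text{centre of }\fc)$. By Lemma~\ref{closure}(b), the commutator subgroup $S$ of its identity component is a connected Nash subgroup with Lie algebra $\fs$. It is almost linear by (B). By Lemma~\ref{semi} and (C), so is $LS$. Let $H$ be a maximal subgroup of $G$ containing $LS$. Since $G=NS$, the group $G/L$ is the product of $H/L$ and the central subgroup $N/L$. Hence $H$ is normal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

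\bibitem{Ca} M. B. Can, \emph{Toroidal affine Nash groups}, J. Lie Theory \textbf{26} (2016), 1069--1077.

\bibitem{Co} B. Conrad, \emph{A modern proof of Chevalley's theorem on algebraic groups}, J. Ramanujan Math. Soc. \textbf{17} (2002), 1--18.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{FS} Y. Fang and B. Sun, \emph{Chevalley's theorem for affine Nash groups}, J. Lie Theory \textbf{26} (2016), 359--369; arXiv:1506.03211.

\bibitem{HM} G. Hochschild and G. D. Mostow, \emph{Extensions of representations of Lie groups and Lie algebras, I}, Amer. J. Math. \textbf{79} (1957), 924--942.

\bibitem{HP1} E. Hrushovski and A. Pillay, \emph{Groups definable in local fields and pseudo-finite fields}, Israel J. Math. \textbf{85} (1994), 203--262.

\bibitem{HP2} E. Hrushovski and A. Pillay, \emph{Affine Nash groups over real closed fields}, Confluentes Math. \textbf{3} (2011), 577--585.

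\bibitem{Ko} J. Koll\'ar, \emph{Theorems of Bertini and Chevalley}, arXiv:2605.03115 (2026).

\bibitem{Na} J. Nash, \emph{Real algebraic manifolds}, Ann. of Math. \textbf{56} (1952), 405--421.

\bibitem{PS} Y. Peterzil and C. Steinhorn, \emph{Definable compactness and definable subgroups of o-minimal groups}, J. London Math. Soc. (2) \textbf{59} (1999), 769--786.

\bibitem{Pi} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra \textbf{53} (1988), 239--255.

\bibitem{Ro} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem{Sun} B. Sun, \emph{Almost linear Nash groups}, Chin. Ann. Math. Ser. B \textbf{36} (2015), 355--400; numbering as in arXiv:1310.8011.

\end{thebibliography}

\end{document}
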